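\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\V}{\mathbb V}\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\id}{\mathrm{id}}\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\GW}{GW}\DeclareMathOperator{\W}{W}\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\LL}{L}\DeclareMathOperator{\Rep}{\mathbf{Rep}}
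\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\hyp}{hyp}\DeclareMathOperator{\fgt}{fgt}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\numberwithin{equation}{subsection}
\theoremstyle{definition}\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}\newtheorem{example}[definition]{Example}

\title{\textsc{Atiyah-Segal completion for the Hermitian K-theory of Real groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Atiyah-Segal completion theorem for the Hermitian K-theory of arbitrary actions of linear groups with involution, without inverting $2$. For split reductive groups acting trivially, the completion is an ordinary adic one in every degree. Over a field, we determine the split reductive groups for which it can be taken at the augmentation ideal.
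\end{abstract}
\tableofcontents

\section{Introduction}

Hornbostel, Rohrbach and Zibrowius prove the following Hermitian analogue of the completion theorem of \cite{AS}. Write $\GW^\pm$ for the sum of the Grothendieck-Witt groups of symmetric and of anti-symmetric forms, and $IO_G$ for the kernel of $\GW^+(\Rep G)\to\GW^+(k)$.

\begin{theorem}[\cite{HRZ}]\label{thm:HRZ}
If $k$ is a field in which $2\neq0$, then $\GW^\pm(B\Sp_{2r})$ is the $IO_{\Sp_{2r}}$-adic completion of $\GW^\pm(\Rep\Sp_{2r})$.
\end{theorem}

Split tori acting trivially on regular $\Z[\frac12]$-schemes had been treated by Rohrbach \cite{Ro}. In algebraic K-theory much more is known, by work of Totaro \cite{To}, Knizel-Neshitov \cite{KN} and Krishna \cite{Kr}, and, with derived completions, of Carlsson-Joshua \cite{CJ}, Tabuada-Van den Bergh \cite{TV} and Krishna-Nath \cite{KrN}. The authors of \cite{HRZ} raise four further cases: other groups such as $\GL_n$, higher degrees over general bases, non-trivial actions, and groups with involution. Mantovani, Matszangosz and Wendt \cite{MMW} note that the known cases all concern special groups. They suggest that for Witt groups the ideal must in general take non-trivial torsors into account.

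We treat the four cases together. Let $S$ be any separated Noetherian scheme. A \emph{Real group} $(G,\iota)$ is a flat closed subgroup $G\subset\GL_{n,S}$ with an automorphism $\iota$ such that $\iota^2=\id$; the case $\iota=\id$ is allowed. Put $\Gamma=G\rtimes C_2$. A \emph{$\Gamma$-space} is a separated Noetherian algebraic space over $S$ with a $\Gamma$-action.

For a $\Gamma$-space $X$ with an equivariant dualizing complex $\omega$, let $\GW_G(X,\omega)$ be the Grothendieck-Witt spectrum of $G$-equivariant bounded coherent complexes. If $X$ is regular of finite dimension, one can take $\omega=L[n]$ for an equivariant line bundle $L$. This gives the usual equivariant Hermitian K-theory with shift $n$ and twist $L$. We write $\GW_G(X\times EG,\omega)$ for the limit over approximations to the Borel construction (Definition~\ref{def:borel}).

Besides $IO_G$, two ideals of $\GW^+(\Rep(G,\iota))$ occur.
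\begin{itemize}
\item The \emph{norm ideal} $IN_G\subset IO_G$ is generated by the norms and the hyperbolic classes of the elements of the K-theoretic augmentation ideal (Definition~\ref{def:IN}).
\item The \emph{signature ideal} $IS_G(X)\supset IN_G$ consists of the classes with rank zero on $X$ and signature zero at every real point of $[X/G]$ (Definition~\ref{def:IS}).
\end{itemize}

\begin{theorem}\label{thm:A}
Let $(G,\iota)$ be a Real group and $X$ a $\Gamma$-space with dualizing complex $\omega$. For every ideal $\fa$ with $IN_G\subset\fa\subset IS_G(X)$, the map
\[\GW_G(X,\omega)\longrightarrow\GW_G(X\times EG,\omega)\]
is a derived $\fa$-completion. If $X$ is regular and $\omega=\cO$, the target is not derived $\fa$-complete for any ideal $\fa\not\subset IS_G(X)$.
\end{theorem}

In particular $\fa=IO_G$ works for all $X$ if $S$ has no formally real residue field, or if $\iota=\id$ and $G$ is special. Derived completion cannot be avoided in general (Example~\ref{ex:mu3}). It can be avoided for split reductive groups, with no arithmetic condition on the base.

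\begin{theorem}\label{thm:B}
Let $G$ be a split reductive group over $\Z$, with an involution $\iota$ preserving a split maximal torus. Let $S$ be a separated Noetherian scheme with trivial action and dualizing complex $\omega$. Then, for all $i\in\Z$,
\[\pi_i\GW_G(S\times EG,\omega)\cong\lim_m\ \pi_i\GW_G(S,\omega)\big/IN_G^m\,\pi_i\GW_G(S,\omega).\]
\end{theorem}

We can then decide for which split reductive groups Theorem~\ref{thm:HRZ} holds as stated. Write $\GW^{[n]}_i(\Rep G)$ and $\GW_i^{[n]}(BG)$ for $\pi_i$ of the two spectra when $S=\Spec k$ and $\omega=\cO[n]$.

\begin{theorem}\label{thm:C}
Let $G$ be a split reductive group over an arbitrary field $k$, with $\iota=\id$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For all $i,n\in\Z$, $\GW^{[n]}_i(BG)$ is the $IO_G$-adic completion of $\GW_i^{[n]}(\Rep G)$.
\item This holds for $i=n=0$.
\item The field $k$ is not formally real, or the split real group with the root datum of $G$ has no non-trivial torsor over $\R$.
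\end{enumerate}
\end{theorem}

These conditions hold over every field for $\GL_n$, $\SL_n$, $\Sp_{2r}$ and $\mathrm{PGL}_{2n+1}$. They fail over $\Q$ for $\mathrm{PGL}_{2n}$, for $\mathrm G_2$ and for $\mathrm{SO}_n$ with $n\ge3$. Theorem~\ref{thm:HRZ} is the case $G=\Sp_{2r}$, $i=0$, $n\in\{0,2\}$.

\medskip
To prove Theorem~\ref{thm:A}, we embed $\Gamma$ in a symplectic group and pass to the frame bundle through a tower of Gysin sequences. The embedding method goes back to \cite{AS}, and its symplectic form is proposed in \cite{HRZ}. The classes involved are versions of the Borel classes of Panin and Walter \cite{PW}. Dévissage and homotopy invariance without inverting $2$ are due to Calmès, Harpaz and Nardin \cite{CHN} for regular schemes. We prove the versions needed for stacks with involution, using the usual filtration by codimension. Theorem~\ref{thm:B} rests on a description of Witt rings of representations over $\Z$ in Section~\ref{sec:rings}. This extends computations over fields by Calmès-Hornbostel \cite{CH} and in \cite{HRZ}.

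\section{The Grothendieck-Witt rings of Real groups}\label{sec:rings}

\subsection{Hermitian representations and the norm}

Representations are finite locally free over the base. Put $\bar E=(\iota^*E)^\vee$. For $\epsilon=\pm1$, an \emph{$\epsilon$-hermitian representation} is a representation with a perfect $\epsilon$-symmetric form $\beta$ such that $\beta(gv,\iota(g)w)=\beta(v,w)$. The group $\GW^\epsilon(\Rep(G,\iota))$ is generated by these, subject to additivity and to the relation that a form with a Lagrangian $L$ equals the hyperbolic form $\hyp(L)$. The Witt group $\W^\epsilon$ is the cokernel of $\hyp\colon\K_0(\Rep G)\to\GW^\epsilon$. With $\fgt$ the forgetful map, we have
\begin{equation}\label{eq:mackey}
\fgt\hyp(y)=y+\bar y,\qquad\hyp(\bar y)=\hyp(y),\qquad x\hyp(y)=\hyp(\fgt(x)y).
\end{equation}
We write $\res$ for restriction to the trivial group.

Let $N(E)$ be $\End(E)\cong E\otimes\bar E$, with action $a\mapsto ga\iota(g)^{-1}$ and form $\tr(ab)$. If $0\to E'\to E\to E''\to0$ is exact, then $\Hom(E'',E')$ is isotropic in $N(E)$, with reduction $N(E')\perp N(E'')$. Hence $E\mapsto([E],[N(E)])$ is additive for the commutative group law $(x,a)+(y,b)=(x+y,a+b+\hyp(x\bar y))$ on $\K_0\times\GW^+$. We obtain a map $N\colon\K_0(\Rep G)\to\GW^+(\Rep(G,\iota))$ with
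\[N(x+y)=N(x)+N(y)+\hyp(x\bar y),\qquad\fgt N(x)=x\bar x.\]
It induces a ring homomorphism $\K_0\to\W^+$. These constructions make sense for vector bundles on any stack with an involution $\sigma$, with $\bar E=\sigma^*E^\vee$, and they commute with equivariant pullback.

\begin{definition}\label{def:IN}
Let $I_G=\ker(\K_0(\Rep G)\to\K_0(S))$. The \emph{norm ideal} $IN_G\subset\GW^+(\Rep(G,\iota))$ is generated by the classes $N(x)$ and $\hyp(x)$ with $x\in I_G$.
\end{definition}

We recall a result of \cite{QSS}, with a proof that makes no use of $\frac12$.

\begin{lemma}\label{lem:length}
Let $\cA$ be an abelian category with exact duality whose objects have finite length.
\begin{enumerate}[label=(\alph*)]
\item A form whose Witt class vanishes has a Lagrangian.
\item Let $\cA'\subset\cA$ be a full subcategory that contains the simple objects and is closed under sums, subquotients and duality. Then $\W^\epsilon(\cA')\cong\W^\epsilon(\cA)$.
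\end{enumerate}
\end{lemma}
\begin{proof}
If $L\subset E\perp M$ and $L_0\subset M$ are Lagrangians, then the image of $L\cap(E\oplus L_0)$ in $E$ is a Lagrangian. This proves (a), and hence injectivity in (b). Any form $E$ is Witt equivalent to $L^\perp/L$ for a maximal isotropic $L$. Every subobject $M$ of $L^\perp/L$ satisfies $M\cap M^\perp=0$ and so splits off. Thus $L^\perp/L$ is semisimple, which gives surjectivity.
\end{proof}

\subsection{Split reductive groups over the integers}\label{sub:split}

Let $G$ be split reductive over $\Z$, and let $T$ be an $\iota$-stable split maximal torus with character lattice $\Xi$. Fix positive roots, and write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. By \cite{Se}, $R(G)=\K_0(\Rep G)$ is the ring of Weyl group invariants in $R(T)=\Z[\Xi]$. For a field $F$ and a dominant weight $\lambda$, let $L_F(\lambda)$ be the simple module of highest weight $\lambda$. Its endomorphism ring is $F$.

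Choose $n\in G(\Z)$ normalizing $T$ such that $\theta(g)=n^{-1}\iota(g)n$ exchanges positive and negative roots. Then $\theta^2$ is conjugation by $u^{-1}$, where $u=\iota(n)n$. As $\theta^2$ preserves the positive roots, $u\in T(\Z)$, so $u^2=1$. Also $\theta(u)=u$. Put
\[\chi^*=-\chi\circ\theta,\qquad s(\chi)=\chi(u)\in\{\pm1\},\qquad\Xi_0=\{\chi\in\Xi\mid\chi^*=\chi\}.\]
The involution $*$ permutes the simple roots, $s(\chi^*)=s(\chi)$, and $\overline{L_F(\lambda)}\cong L_F(\lambda^*)$.

For an $\epsilon$-hermitian $(E,\beta)$ put $\beta_n(v,w)=\beta(v,nw)$. Then
\[\beta_n(gv,\theta(g)w)=\beta_n(v,w),\qquad\beta_n(w,v)=\epsilon\beta_n(v,uw).\]
So $\beta_n$ pairs the weight spaces $E_\chi$ and $E_{\chi^*}$ perfectly. For $\chi\in\Xi_0$ it is $\epsilon s(\chi)$-symmetric on $E_\chi$.

If $\lambda\in\Xi_0$ is dominant, the invariant form on $L_F(\lambda)$ is unique up to a scalar. Evaluation on the highest weight line shows that it is $s(\lambda)$-symmetric. We normalize it so that $\beta_n=\langle1\rangle$ on this line. Lemma~\ref{lem:length} and isotypic decomposition give
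\begin{equation}\label{eq:wittfield}
\W^\epsilon(\Rep_F(G,\iota))=\bigoplus_{\lambda\in\Xi_0\text{ dominant}}\W^{\epsilon s(\lambda)}(F)\cdot L_F(\lambda).
\end{equation}
If $\lambda\in\Xi_0$ is maximal among the weights of $E$, the $\lambda$-component of $E$ is $(E_\lambda,\beta_n)$, because passing to weight spaces is exact.

\begin{lemma}\label{lem:sign}
If $\mu\le\lambda$ both lie in $\Xi_0$, then $s(\mu)=s(\lambda)$.
\end{lemma}
\begin{proof}
The difference is a sum of terms $\alpha+\alpha^*$, on which $s$ is trivial, and of simple roots $\alpha=\alpha^*$. For such a root, $\theta$ acts on the corresponding $\mathfrak{sl}_2$ by $X_\alpha\mapsto cX_{-\alpha}$, $X_{-\alpha}\mapsto c'X_\alpha$ and $H_\alpha\mapsto-H_\alpha$. Taking brackets gives $cc'=1$. Hence $\theta^2$ fixes $X_\alpha$, that is, $\alpha(u)=1$.
\end{proof}

Write $\cR^\pm=\GW^\pm(\Rep_\Z(G,\iota))$ and $A=\W^\pm(\Rep_\Z(G,\iota))$. We use from \cite{MH} that $\W^+(\Z)=\Z$, that $\W^-(\Z)=0$, and that the residue map $\W(\Q)\to\bigoplus_p\W(\F_p)$ is surjective.

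\begin{proposition}\label{prop:basis}
For each dominant $\lambda\in\Xi_0$ there is an $s(\lambda)$-hermitian representation $P_\lambda$ over $\Z$ whose weights are $\le\lambda$ and in which $\lambda$ has multiplicity one. Any such family spans $A$ as an abelian group.
\end{proposition}
\begin{proof}
Put $\epsilon=s(\lambda)$. An $\epsilon$-hermitian representation $E$ over $\Q$ contains a $G$-stable lattice $M$ on which the form is integral. The class $\partial E$ of $M^\#/M$ lies in the Witt group of finite $G$-modules with $\Q/\Z$-valued $\epsilon$-hermitian forms. As usual it is additive in $E$ and independent of $M$. By Lemma~\ref{lem:length}, this Witt group is the sum of the groups \eqref{eq:wittfield} for the fields $\F_p$.

By Lemma~\ref{lem:sign}, the component indexed by a dominant $\mu\le\lambda$ in $\Xi_0$ is $\bigoplus_p\W^+(\F_p)$. For a symmetric space $q$ over $\Q$, the $\mu$-component of $\partial(q\otimes L_\Q(\mu))$ is the residue of $q$, and all its other components have index $<\mu$. By descending induction on $\mu$ we can therefore choose $q_\mu$ such that
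\[E=L_\Q(\lambda)\oplus\bigoplus_{\mu<\lambda}q_\mu\otimes L_\Q(\mu)\]
satisfies $\partial E=0$. Then $M^\#/M$ has a Lagrangian. Its preimage in $M^\#$ is a unimodular lattice $P_\lambda$.

Now let $E$ be hermitian over $\Z$, and let $\lambda$ be maximal among its weights. If $\lambda\in\Xi_0$, the $\lambda$-component of $E_\Q$ comes from $\W^\pm(\Z)$. Adding a multiple of $P_\lambda$, with the form or its negative, makes this component zero. In either case the anisotropic part of $E_\Q$ now has no weight $\lambda$. A maximal isotropic subrepresentation of $E_\Q$ meets $E$ in an isotropic direct summand, and reduction along it removes $\lambda$. We conclude by induction on the finite set of dominant weights lying below a weight of $E$.
\end{proof}

Put $B=\Z[\Xi_0]$. Define the \emph{signature character} $\sig\colon A\to B$ and a ring map $\psi\colon R(T)\to B$ by
\[\sig(E)=\sum_{\chi\in\Xi_0}\operatorname{sign}(E_\chi,\beta_n)\,e^\chi,\qquad\psi(e^\mu)=s(\mu)e^{\mu+\mu^*}.\]
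Here anti-symmetric forms have signature zero.

\begin{proposition}\label{prop:sig}
\begin{enumerate}[label=(\alph*)]
\item The map $\sig$ is an injective ring homomorphism with torsion-free cokernel, the $P_\lambda$ form a basis of $A$, and $\sig\circ N=\psi$ on $R(G)$.
\item The ring $\cR^+$ is Noetherian, and $\cR^\pm$, $R(T)$ and $B$ are finite $\cR^+$-modules.
\item The ideal $IN_G\cdot R(T)$ has the same radical as $I_T$.
\item The ideal $IN_G\cdot B$ has the same radical as $\psi(I_T)B$. The latter is generated by elements $e^{d_i\chi_i}\pm1$, where $(\chi_i)$ is a basis of $\Xi_0$ and $d_i\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A Lagrangian in $E$ gives one in each $E_\chi$, $\chi\in\Xi_0$, so $\sig$ is well defined. In $(E\otimes E')_\chi$, the summands $E_\mu\otimes E'_\nu$ with $\mu\neq\mu^*$ form a hyperbolic space. A product of two anti-symmetric forms has signature zero. Hence $\sig$ is multiplicative. As $\sig(P_\lambda)=\pm e^\lambda+(\text{smaller terms})$, these elements are linearly independent, and remain so modulo every prime.

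The substitution $a\mapsto an$ turns the action on $N(E)$ into $a\mapsto ga\theta(g)^{-1}$, and $\beta_n$ into $\tr(abu)$. The summand $\Hom(E_\nu,E_\mu)$ has weight $\mu+\nu^*$ and is paired with $\Hom(E_\mu,E_\nu)$. So only the summands $\End(E_\mu)$ contribute, each with signature $s(\mu)\operatorname{rank}E_\mu$.

(b) Choose finitely many ring generators $y$ of $R(G)$, and let $\cR_0\subset\cR^+$ be generated by the $N(y)$ and $\hyp(y)$. Each $y$ is a root of $t^2-\fgt(\hyp y)t+\fgt N(y)$. So $R(G)$, and hence $R(T)$, is finite over $\cR_0$. The lattice $(1+*)\Xi$ has finite index in $\Xi_0$, so $B$ is finite over $\psi(R(T))$ and hence over $\psi(R(G))=\sig(\cR_0)$. Thus $A\subset B$ is finite over $\cR_0$. So is $\cR^\pm$, being an extension of $A$ by a quotient of $R(G)^2$.

(c) The same quadratic equation shows that $y^2\in IN_G\cdot R(G)\subset I_G$ for $y\in I_G$. Moreover $e^\mu$ is a root of $\prod_\nu(t-e^\nu)$, with $\nu$ running through the Weyl orbit of $\mu$. Modulo $I_G$ this polynomial is a power of $t-1$. Hence $I_T$ is the radical of $I_GR(T)$.

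(d) We have $IN_G\cdot B=\psi(I_G)B$, which gives the first claim. The signature of the underlying form is a ring map $A^+\to\Z$ killing $IN_G$. By lying over, $\psi(I_T)$ is contained in a prime of $B$ of characteristic zero. Hence $s(\mu)=1$ whenever $\mu+\mu^*=0$, and $s$ descends to a character of $(1+*)\Xi$. Now choose $(\chi_i)$ so that suitable multiples $d_i\chi_i$ form a basis of $(1+*)\Xi$.
\end{proof}

\subsection{Symplectic groups}

Take $G=\Sp_{2r}$ over $\Z$ and $\iota=\id$, with standard representation $V_r$.

\begin{lemma}\label{lem:sp}
\begin{enumerate}[label=(\alph*)]
\item For $j\le r$, the restriction $\GW^\pm(\Rep_\Z\Sp_{2r})\to\GW^\pm(\Rep_\Z\Sp_{2j})$ is surjective.
\item If $b\in\cR^\pm$ is homogeneous and $\res b=0$, then $b^2$ lies in the radical of $IN_{\Sp_{2r}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take the $P_\lambda$ to be the monomials in $\Lambda^1V_r,\dots,\Lambda^rV_r$ with their induced forms. These monomials also span $R(G)$. By Proposition~\ref{prop:basis} and \eqref{eq:mackey}, the $\Lambda^iV_r$ generate $\cR^\pm$ as a $\GW^\pm(\Z)$-algebra; compare \cite[\S2.4]{HRZ}. The series $\sum_i\Lambda^iV_r\,t^i$ restricts to $(1+H^-t+t^2)^{r-j}\sum_i\Lambda^iV_j\,t^i$, where $H^-$ is the trivial symplectic plane. This proves (a).

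For (b), let $\fp\supset IN_G$ be a prime of $\cR^+$. Suppose first that $\hyp(y)\notin\fp$ for some $y$. Then $b^2\hyp(y)=\hyp(\fgt(b^2)y)\in IN_G$, so $b^2\in\fp$.

Otherwise $\fp$ comes from a prime of $A^+$, which lies under a prime $\fq\supset\psi(I_T)$ of $B=\Z[z_1^{\pm1},\dots,z_r^{\pm1}]$. Take $n=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in each factor of $\Sp_2^{\times r}$. Then $u=-1$ and $\psi(z_l)=-z_l^2$, so $z_l+z_l^{-1}\in\fq$. Restricting to $\Sp_2^{\times r}$, we find
\[\sum_i\sig(\Lambda^iV_r)t^i=\prod_{l}\bigl(1+(z_l+z_l^{-1})t+t^2\bigr)\equiv(1+t^2)^r\pmod\fq.\]
The map $\res\colon A\to\W^\pm(\Z)=\Z$ sends $\sum_i\Lambda^iV_r\,t^i$ to $(1+t^2)^r$ as well. So $\sig\equiv\res$ modulo $\fq$ on generators of $A$, hence on all of $A$. Thus $\sig(b)\in\fq$ and $b^2\in\fp$.
\end{proof}

\section{Grothendieck-Witt spectra of Borel constructions}

\subsection{Dévissage, homotopy invariance and Gysin sequences}

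Let $Z$ be a $\Gamma$-space. The stack $[Z/G]$ has an involution $\sigma$ with quotient $[Z/\Gamma]$. A \emph{dualizing complex} $\omega$ is an object of $D^b_{\mathrm{coh}}([Z/\Gamma])$ that is dualizing on a smooth affine atlas. We give $\cC(Z)=D^b_{\mathrm{coh}}([Z/G])$ the symmetric Poincaré structure
\[Q_\omega(\cF)=\hom(\cF\otimes\sigma^*\cF,\omega)^{hC_2},\]
whose duality is $D\cF=R\mathcal Hom(\sigma^*\cF,\omega)$. We put $\GW_G(Z,\omega)=\GW(\cC(Z),Q_\omega)$.

Let $\sgn$ be the sign character of $\Gamma/G$. Shifting complexes by one identifies $Q_{\omega[2]}$ with $Q_{\omega\otimes\sgn}$. We abbreviate
\[\E(Z)=\GW_G(Z,\omega)\oplus\GW_G(Z,\omega\otimes\sgn).\]
Spaces smooth and of finite type over $Z$ carry the pullback of $\omega$. Maps between them have finite Tor-dimension, so they induce pullback maps on $\E$.

We use the following results.
\begin{enumerate}[label=(F\arabic*)]
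\item There is a natural fibre sequence $\K_{hC_2}\to\GW\to\LL$, and $\K$, $\LL$ and $\GW$ send Poincaré-Verdier sequences to fibre sequences. The relations \eqref{eq:mackey} hold on all homotopy groups, with the bar induced by $D$ \cite{II}.
\item Let $\cL\subset\cC$ be a stable subcategory on which $Q$ vanishes and whose inclusion has a right adjoint. Then $\cL^\perp\cap D\cL^\perp\subset\cC$ induces an equivalence on $\LL$ (the isotropic decomposition theorem of \cite{II}).
\item The functor $\GW$ is lax symmetric monoidal \cite{IV}. So $\E(Z)$ is a module over the Grothendieck-Witt ring spectrum of perfect complexes on $BG$. The ring $\GW^+(\Rep(G,\iota))$ maps to $\pi_0$ of this ring spectrum, and anti-hermitian classes act by maps exchanging the two summands of $\E(Z)$.
\item If $\cC$ has a bounded $t$-structure with heart $\cA$, then $\K(\cC)\simeq\K(\cA)$ \cite{Ba}. If moreover $D$ is $t$-exact and $Q$ is the symmetric structure, then $\LL_{2i}(\cC,Q)=\W^{(-1)^i}(\cA)$ and the odd $\LL$-groups vanish \cite[\S1.3]{III}.
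\item We have $\cC(Z)=D^b(\Coh[Z/G])$ \cite[\S2]{AB}. For a Serre subcategory $\cA'\subset\cA$ we have $D^b(\cA)/D^b_{\cA'}(\cA)=D^b(\cA/\cA')$ \cite{Mi}.
\item For a projective bundle of relative dimension $d$ over $Z$, the copies $\cC(Z)(i)$ of $\cC(Z)$ for any $d+1$ consecutive twists $i$ form a semi-orthogonal decomposition \cite[Theorem~6.7, Corollary~6.8]{BS}.
\end{enumerate}

\begin{proposition}\label{prop:dev}
Let $i\colon Z'\to Z$ be a closed $\Gamma$-subspace, and let $\cC_{Z'}(Z)\subset\cC(Z)$ consist of the complexes supported on $Z'$.
\begin{enumerate}[label=(\alph*)]
\item The sequence $\GW(\cC_{Z'}(Z),Q_\omega)\to\GW_G(Z,\omega)\to\GW_G(Z\setminus Z',\omega)$ is a fibre sequence.
\item Every Poincaré functor $(\cC(Z'),Q_{\omega'})\to(\cC_{Z'}(Z),Q_\omega)$ with underlying functor $i_*$ induces equivalences on $\K$, $\LL$ and $\GW$.
\end{enumerate}
\end{proposition}

For $\omega'=i^!\omega$, the counit $i_*i^!\omega\to\omega$ and Grothendieck duality provide such a functor. By the projection formula and base change, it is linear over perfect complexes and natural in smooth $Z$-spaces.

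\begin{proof}
Let $\cC'\subset\cC''\subset\cC(Z)$ be subcategories defined by $\sigma$-stable support conditions. The induced Poincaré structure on $\cC''/\cC'$ sends $\cF$ to the filtered colimit of the $Q_\omega(\cF')$, taken over maps $\cF'\to\cF$ with cone in $\cC'$. If $\cF$ is $a$-connective, truncation shows that the $a$-connective $\cF'$ are cofinal. For these, the spectra $\hom(\cF'\otimes\sigma^*\cF',\omega)$ are uniformly bounded above. So the colimit commutes with homotopy fixed points, and the quotient again carries the symmetric structure. With (F1) and (F5), this proves (a).

For a point $x$ of a smooth affine atlas, let $\delta(x)$ be the degree in which the local cohomology of $\omega$ at $x$ is concentrated. The function $\delta$ is bounded. Let $M$ be coherent. By local duality, $\mathcal Ext^j(M,\omega)$ is supported in $\{\delta\ge j\}$. Moreover $M$ is supported in $\{\delta\ge p\}$ if and only if $\mathcal Ext^j(M,\omega)=0$ for $j<p$. The sheaves with this property form a Serre subcategory $\Coh^p$, which is $\sigma$-stable and independent of the atlas.

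Filter the source and the target in (b) by requiring the cohomology sheaves to lie in $\Coh^p$. The filtration is finite. The functor preserves it, because $i_*$ is $t$-exact and conservative and commutes with $D$. Each graded piece has a bounded $t$-structure for which $D[p]$ is $t$-exact. Objects of its heart have finite length, since a sheaf in $\Coh^p$ has non-zero stalks at only finitely many points with $\delta=p$, and these stalks have finite length.

On hearts, $i_*$ is the inclusion of a full subcategory closed under subquotients. This subcategory contains the simple objects, since a coherent sheaf supported on $Z'$ has a finite filtration by $\cO_{Z'}$-modules. By (F4), Quillen's dévissage and Lemma~\ref{lem:length}, we get equivalences on $\K$ and $\LL$ of every graded piece. Now apply (F1).
\end{proof}

\begin{proposition}\label{prop:htpy}
If $Y\to Z$ is a $\Gamma$-equivariant torsor under a vector bundle $V$, then $\E(Z)\to\E(Y)$ is an equivalence.
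\end{proposition}
\begin{proof}
Suppose first that $V$ has rank $2m>0$. Then $Y=\PP\setminus H$, where $\PP$ is a projective bundle of relative dimension $2m$ and $H=\PP(V)$ is a divisor with $\cO(H)=\cO(1)$. By (F6),
\[\cC(\PP)=\langle\cC(Z)(-m),\dots,\cC(Z)(m)\rangle,\qquad\cC(H)=\langle\cC(Z)(1-m),\dots,\cC(Z)(m)\rangle.\]
In K-theory, pushforward sends $\cO_H(j)$ to $\cO(j)-\cO(j-1)$. So its cofibre is $\K(\cC(Z))$, via pullback.

In both categories let $\cL$ be generated by the twists $1,\dots,m$. On $\PP$ the duality sends the twist $j$ to $-j$. So (F2) applies, with $\cL^\perp\cap D\cL^\perp=\cC(Z)$. On $H$ the dualizing complex is $\omega(1)[-1]$, and the duality sends $j$ to $1-j$. So (F2) applies, with $\cL^\perp\cap D\cL^\perp=0$. Proposition~\ref{prop:dev} now shows that pullback to $Y$ is an equivalence on $\K$ and $\LL$, hence on $\GW$.

The map $\E(Z)\to\E(Z\times\A^1)$ is a retract of $\E(Z)\to\E(Z\times\A^2)$, so it is an equivalence. For $V$ of odd rank, replace $Y$ by $Y\times\A^1$.
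\end{proof}

Let $V$ be a $\Gamma$-equivariant symplectic bundle of rank $2j>0$ on $Z$. The wedge product into $\det V^\vee[2j]=\cO[2j]$ makes the Koszul complex on the total space of $V$ a Poincaré object supported on the zero section. Tensoring with it is a Poincaré functor whose underlying functor is pushforward along the zero section. Propositions~\ref{prop:dev} and~\ref{prop:htpy} yield a fibre sequence
\begin{equation}\label{eq:gysin}
\E(Z)\xrightarrow{\ e(V)\ }\E(Z)\longrightarrow\E(V\setminus0),
\end{equation}
natural in smooth $Z$-spaces. Here $e(V)$ is the restriction of the Koszul complex to the zero section, shifted by $-j$. Its differential vanishes, so $e(V)$ is the pullback of
\[e_j=[\Lambda^jV_j^\vee,\pm\wedge]+\sum_{i<j}(-1)^{j-i}\hyp(\Lambda^iV_j^\vee)\ \in\ \GW^{(-1)^j}(\Rep_\Z\Sp_{2j}).\]
The sign of the form depends on conventions and plays no role. The class $e_j$ has rank zero. For the trivial group, the multiples of one basis vector form a Lagrangian of the middle term. Hence $\res e_j=0$.

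\subsection{Borel constructions and real points}

\begin{definition}\label{def:borel}
Fix a representation $\V$ of $\Gamma$ and a $\Gamma$-stable open $U\subset\V$ on which $G$ acts freely. Assume that the twist of $U$ by any $\Gamma$-torsor over a field has a rational point. Let $U_m\subset\V^m$ consist of the tuples with at least one entry in $U$, and map $U_m\to U_{m+1}$ by appending $0$. Put
\[\GW_G(X\times EG,\omega)=\lim_m\GW_G(X\times U_m,\omega).\]
\end{definition}

For example, take $U=\mathrm{Isom}(V,\cO^d)\subset\Hom(V,\cO^d)$, where $V$ is a representation of $\Gamma$ on $\cO^d$ that embeds $G$. If $\iota=\id$, we may let $C_2$ act trivially. Then the $U_m/G$ are the usual approximations to $B_{\mathrm{\acute et}}G$ from \cite[\S4.2]{MV}, so that for $\Sp_{2r}$ we recover the classifying space used in \cite{HRZ}. By Theorem~\ref{thm:A}, the choice of $(\V,U)$ does not matter.

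\begin{lemma}\label{lem:free}
If $\Gamma$ acts freely on $Z$, then $\E(Z)\to\lim_m\E(Z\times U_m)$ is an equivalence.
\end{lemma}
\begin{proof}
We show that the map of towers is a pro-isomorphism on homotopy groups. Suppose first that there is an equivariant map $v\colon Z\to U$. Then the pullback maps are split injective. The homotopies $(w,tv)$ and $((1-t)w,v)$ connect $Z\times U_m\to Z\times U_{m+1}$ to a map factoring through $Z$. So the claim follows from Proposition~\ref{prop:htpy}.

In general we use Noetherian induction on the algebraic space $Z/\Gamma$, for all dualizing complexes at once. By dévissage we may assume it is reduced. The assumption on $U$ provides $v$ over a generic point, hence over a non-empty open subspace. Proposition~\ref{prop:dev} and the five lemma complete the induction.
\end{proof}

\begin{definition}\label{def:IS}
A \emph{real point} of $[X/G]$ is a $C_2$-equivariant morphism $\Spec\Omega[\sqrt{-1}]\to[X/G]$, where $\Omega$ is real closed and $C_2$ acts by conjugation. A hermitian representation pulls back to a hermitian form over $\Omega[\sqrt{-1}]$, which has a signature. The \emph{signature ideal} $IS_G(X)\subset\GW^+(\Rep(G,\iota))$ consists of the classes whose rank at all points of $X$ and whose signature at all real points vanish.
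\end{definition}

If the involutions on $G$ and $X$ are trivial, real points are just $\Omega$-points of $[X/G]$. Elements of $I_G$ pull back to zero in $\K_0$ of every field, so $IN_G\subset IS_G(X)$.

\begin{lemma}\label{lem:nil}
Let $Z$ be a $\Gamma$-space over $X$ with a dualizing complex, on which $G$ acts freely. Every $x\in IS_G(X)$ has a power that annihilates $\pi_*\E(Z)$.
\end{lemma}
\begin{proof}
We first recall the classical description of the primes of $\GW^+(F,\sigma)$, for a field $F$ with a possibly trivial involution. This ring is generated by the classes $\langle a\rangle$ with $0\neq a\in F^\sigma$, and these have square $1$. If they are all congruent to $1$ modulo a prime $\fp$, then $\fp$ contains the classes of rank zero. Otherwise $2\notin\fp$, and we use the relations
\[\langle a\rangle+\langle-a\rangle=\langle1\rangle+\langle-1\rangle,\qquad\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle.\]
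They show that $\{a\mid\langle a\rangle\equiv1\}$ is an ordering of $F^\sigma$. It contains all norms $c\sigma(c)$, so it gives an equivariant embedding $F\subset\Omega[\sqrt{-1}]$. The prime $\fp$ contains the kernel of the corresponding signature. Thus a class whose rank and signatures vanish is nilpotent. For $F\times F$ with the exchange involution, the ring is $\Z$, via the rank.

Now use Noetherian induction on the algebraic space with involution $Y=Z/G$, which we may assume reduced by dévissage. By the above, some power of $x$ vanishes on the generic points of $Y$. Grothendieck-Witt groups of hermitian modules commute with filtered colimits of rings. So this power vanishes on a dense $\sigma$-stable affine open subscheme. A power of $x$ annihilates $\pi_*\E$ of the complement by induction, and Proposition~\ref{prop:dev} finishes the proof.
\end{proof}

\subsection{The derived completion theorem}

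We recall some facts from \cite[\S7.3]{Lu}. A module spectrum $M$ is \emph{$x$-complete} if $\lim(\cdots\xrightarrow xM\xrightarrow xM)=0$. The elements $x$ with this property form a radical ideal, and $M$ is \emph{derived $\fa$-complete} if this ideal contains $\fa$. A \emph{derived $\fa$-completion} is an initial map to such a module. If $\fa$ is generated by $f=(f_1,\dots,f_t)$, completion is the exact functor $M\mapsto\lim_mM/f^m$, where $M/f^m$ is the iterated cofibre of $f_1^m,\dots,f_t^m$.

Inducing a faithful representation of $G$ to $\Gamma$ and adding its dual gives a closed embedding $\Gamma\subset\Sp_{2r}$. Let $V$ be the resulting symplectic representation. By Lemma~\ref{lem:sp}(a), each $e_j$ with $1\le j\le r$ lifts to a homogeneous class $b_j\in\GW^\pm(\Rep_\Z\Sp_{2r})$, and $\res b_j=0$.

The embedding defines an equivariant map $BG\to B\Sp_{2r}$, with the trivial involution on the target. Explicitly, a form $\beta$ pulls back to $\beta(v,\iota w)$. We also write $b_j$ for the pullback of $b_j$, and put $\fb=(b_1^2,\dots,b_r^2)$. By Lemma~\ref{lem:sp}(b) and naturality of the norm,
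\begin{equation}\label{eq:b}
\fb\subset\sqrt{IN_G}.
\end{equation}

Let $F_j=X\times\Sp_{2r}/\Sp_{2j}$ be the space of symplectic embeddings of $(H^-)^{r-j}$ into $V$ over $X$. Then $F_r=X$, and $\Gamma$ acts freely on $F_0$. On $F_j$, the orthogonal complement $V'$ of the embedding has rank $2j$, and $e(V')=b_j$. A point of $F_{j-1}$ over $F_j$ is a pair $v,w\in V'$ with symplectic product $1$. Hence $F_{j-1}\to V'\setminus0$ is a torsor under the vector bundle $v^\perp$. By \eqref{eq:gysin} and Proposition~\ref{prop:htpy}, we get fibre sequences
\begin{equation}\label{eq:tower}
\E(F_j\times Y)\xrightarrow{\ b_j\ }\E(F_j\times Y)\longrightarrow\E(F_{j-1}\times Y),
\end{equation}
natural in the smooth $\Gamma$-space $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Phi_j$ be the derived $\fb$-completion of the fibre of $\E(F_j)\to\lim_m\E(F_j\times U_m)$. By Lemma~\ref{lem:free}, $\Phi_0=0$. If $\Phi_{j-1}=0$, then \eqref{eq:tower} shows that $b_j$ acts invertibly on $\Phi_j$. Since $\Phi_j$ is $b_j^2$-complete, it vanishes. So $\Phi_r=0$. This means that the map in the theorem induces an equivalence on maps into any derived $\fb$-complete module.

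By \eqref{eq:b}, every derived $\fa$-complete module is derived $\fb$-complete. By Lemma~\ref{lem:nil}, each $\E(X\times U_m)$ is derived $\fa$-complete, and so is their limit. This proves the first assertion.

Now let $X$ be regular and $\omega=\cO$. The target is then a ring spectrum, built from perfect complexes. By the assumption on $U$, every field-valued point of $[X/\Gamma]$ lifts to $[(X\times U)/\Gamma]$. Hence every rank or signature map in Definition~\ref{def:IS} extends to a ring map $\rho\colon\pi_0\GW_G(X\times EG,\cO)\to\Z$. If the target is $x$-complete, then $1-cx$ acts invertibly on it for all $c\in\Z$. So $1-c\rho(x)=\pm1$ for all $c$, and $\rho(x)=0$.
\end{proof}

We record one more consequence of \eqref{eq:tower}.

\begin{lemma}\label{lem:nilkoszul}
Let $f$ be a finite sequence such that $\fb$ lies in the radical of $(f)$. Every $x\in IS_G(X)$ has a power that annihilates $\pi_*(\E(X)/f)$.
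\end{lemma}
\begin{proof}
For $F_0$ in place of $X$, this follows from Lemma~\ref{lem:nil}. If $x^a$ annihilates $\pi_*(\E(F_{j-1})/f)$, then $x^a$ maps $\pi_*(\E(F_j)/f)$ into the multiples of $b_j$. A power of $b_j$ annihilates $\pi_*(\E(F_j)/f)$, so a power of $x$ does too.
\end{proof}

\subsection{Ordinary completion for split reductive groups}

We return to the notation of Section~\ref{sub:split}, and let $S$ and $\omega$ be as in Theorem~\ref{thm:B}. From each pair $\{\lambda,\lambda^*\}$ of distinct dominant weights choose one member $\lambda$, and choose a $G$-stable lattice $\Delta_\lambda\subset L_\Q(\lambda)$. Write $\E_1(S)$ and $\K_1'(S)$ for the spectra $\E(S)$ and $\K(\cC(S))$ of the trivial group.

\begin{proposition}\label{prop:structure}
The Poincaré functors given by tensoring with $P_\lambda$, and by the hyperbolic construction on $-\otimes\Delta_\lambda$, induce equivalences on $\K$, $\LL$ and $\GW$. In particular,
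\[\E(S)\simeq\bigoplus_{\lambda=\lambda^*}\E_1(S)\ \oplus\bigoplus_{\{\lambda\ne\lambda^*\}}\K_1'(S)^{\oplus2},\qquad\K_i(\cC(S))\cong R(G)\otimes\pi_i\K'_1(S).\]
\end{proposition}
\begin{proof}
Filter both sides by the function $\delta$ of $S$, as in the proof of Proposition~\ref{prop:dev}. Taking stalks identifies the heart of the $p$-th graded piece of $\cC(S)$ with the sum, over the points $x$ with $\delta(x)=p$, of the categories of $G$-representations on $\cO_{S,x}$-modules of finite length. The simple objects are the $L_{k(x)}(\lambda)$.

By (F4) and dévissage, the K-groups of this piece are $\bigoplus_{x,\lambda}\K_*(k(x))$. By (F4) and Lemma~\ref{lem:length}, its non-zero $\LL$-groups are sums over $x$ of the groups \eqref{eq:wittfield}. The representations $P_\lambda$, $\Delta_\lambda$ and $\bar\Delta_\lambda$ have highest weights $\lambda$, $\lambda$ and $\lambda^*$, each with multiplicity one. So the maps on $\K$ and $\LL$ are triangular with invertible diagonal. Only finitely many dominant weights lie below a given one, so they are isomorphisms. Now apply (F1).
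\end{proof}

Choose generators $f=(f_1,\dots,f_t)$ of $IN_G\subset\cR^+$. For an $\cR^+$-module $M$, let $d(M)$ be the least $d\ge0$ such that the towers of Koszul homology groups $\{H_p(f^m;M)\}_m$ are pro-zero for all $p>d$. Call $M$ \emph{tame} if $d(M)=0$. This is the kind of condition used in \cite{GM} to compare derived and ordinary completion. It has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item We have $d(M)\le t$. If $0\to M'\to M\to M''\to0$ is exact, then $d(M)\le\max(d(M'),d(M''))$ and $d(M')\le\max(d(M),d(M'')-1)$.
\item A finitely generated module is tame, by the Artin-Rees lemma. So is any direct sum of copies of it.
\item If $M$ is a module over a Noetherian $\cR^+$-algebra $C$, then $f$ may be replaced by any sequence in $C$ generating an ideal with the same radical. Indeed, the tower of Koszul complexes is pro-isomorphic to $\{C/(f)^m\}$ in $D(C)$ \cite[Tag 0921]{St}.
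\end{enumerate}

\begin{lemma}\label{lem:tame}
For every abelian group $P$, the modules $R(G)\otimes P$ and $A\otimes P$ are tame.
\end{lemma}
\begin{proof}
Let $M_0\subset M_1$ be either $R(G)\subset R(T)$ or $A\subset B$. By Proposition~\ref{prop:sig}(c),(d) and (T3), we may test $M_1\otimes P$ on a sequence of elements $z_i^{d_i}\pm1$, where the $z_i$ are the Laurent variables of $M_1$. This sequence is regular on $M_1\otimes P$, so $M_1\otimes P$ is tame.

The module $M_2=M_1/M_0$ is finitely generated over $\cR^+$ and torsion-free over $\Z$. Tensor it with a two-term free resolution of $P$. The long exact sequence and (T2) give $d(M_2\otimes P)\le1$. Now apply (T1) to the exact sequence $0\to M_0\otimes P\to M_1\otimes P\to M_2\otimes P\to0$.
\end{proof}

\begin{proposition}\label{prop:tame}
The module $M=\pi_i\E(S)$ is tame for every $i$.
\end{proposition}
\begin{proof}
Let $K$ be the sum of two copies of $\K_i(\cC(S))$, one for each sign, and let $W$ be the cokernel of $\hyp\colon K\to M$. Consider the complex of $\cR^\pm$-modules
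\[C^\bullet\colon\quad M\xrightarrow{(\fgt,\,\mathrm{pr})}K\oplus W\xrightarrow{(1-D,\,0)}K\xrightarrow{1+D}K\xrightarrow{1-D}\cdots,\]
with $M$ in degree $0$. Let $C_1^\bullet$ and $W_1$ be the corresponding objects for the trivial group. By Proposition~\ref{prop:structure}, $C^\bullet$ is the sum of copies $P_\lambda\cdot C_1^\bullet$ and of complexes coming from hyperbolic categories. The latter are exact and contribute nothing to $W$. Hyperbolic classes annihilate $W$, so $W=A\otimes W_1$. By Lemma~\ref{lem:tame}, $C^j$ is tame for $j\ge1$.

We claim that $2$ and all classes $\hyp(y)\in\cR^\pm$ annihilate the cohomology of $C^\bullet$.
\begin{itemize}
\item A class in $H^0$ is an element $m=\hyp(a)$ with $\fgt m=0$. Then $2m=\hyp(\fgt m)=0$ and $\hyp(y)m=\hyp(y\fgt m)=0$.
\item A class in $H^1$ has a representative $(a,0)$ with $Da=a$. Its products with $2$ and $\hyp(y)$ are the images of $\hyp(a)$ and $\hyp(ya)$.
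\item The remaining groups are Tate cohomology groups of $C_2$, so they are annihilated by $2$. If $Da=\pm a$, then $(y+\bar y)a=ya\pm D(ya)$ is a boundary.
\end{itemize}
Hence $H^j(C^\bullet)=A\otimes H^j(C_1^\bullet)$ is a direct sum of copies of $A/2$. It is tame by (T2).

Let $Z^j$ and $B^j$ be the cycles and boundaries of $C^\bullet$. For $j\ge1$, (T1) gives
\[d(B^j)\le d(Z^j)\le\max\bigl(0,\,d(B^{j+1})-1\bigr).\]
Since $d$ is bounded by $t$, all $B^j$ are tame. Finally, $M$ is an extension of $B^1$ by $H^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:A} over $\Z$, with $X=S$ and $\fa=IN_G$. The Borel theory is then $\lim_m\E(S)/f^m$. The Koszul filtration gives spectral sequences
\[H_p(f^m;\pi_q\E(S))\Longrightarrow\pi_{p+q}(\E(S)/f^m),\qquad0\le p\le t,\]
compatible as $m$ varies. By Proposition~\ref{prop:tame}, the edge maps form a pro-isomorphism
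\begin{equation}\label{eq:pro}
\{\pi_i\E(S)/(f^m)\}_m\longrightarrow\{\pi_i(\E(S)/f^m)\}_m.
\end{equation}
The left tower has surjective transition maps, so there are no $\lim^1$-terms. The ideals $(f^m)$ are cofinal with the powers of $IN_G$, and the theorem follows.
\end{proof}

\begin{example}
Let $G=\mathbb G_m$ with $\iota(z)=z^{-1}$. Every character is hermitian, and $\pi_i\E(S)=\pi_i\E_1(S)[z^{\pm1}]$. The Borel theory is its completion at
\[IN_G=\bigl(z^2-1,\ (1+\langle-1\rangle)(z-1)\bigr).\]
Over a formally real field, the augmentation ideal $(z-1)$ cannot be used: $z$ has signature $-1$ at the real point given by a negative definite hermitian line.
\end{example}

\subsection{Completion at the augmentation ideal}

Let $G$ be split reductive over a field $k$, with $\iota=\id$. Put $\cR_k^\pm=\GW^\pm(\Rep_kG)$. By (F1) and (F4), $\pi_0\GW_G(\Spec k,\cO)$ is an extension of the Witt group of $\Rep_kG$ by the coinvariants of $\K_0$. The ring $\cR^+_k$ is an extension of the same Witt group by a quotient of these coinvariants. So the natural map identifies the two.

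\begin{lemma}\label{lem:topologies}
If $IO_G\subset IS_G(\Spec k)$, then $IO_G$ and $IN_G\cdot\cR^+_k$ define the same adic topology.
\end{lemma}
\begin{proof}
Let $x\in IO_G$. By \eqref{eq:pro}, there is an $m$ such that every element of $\cR^+_k$ that vanishes in $\pi_0(\E(\Spec k)/f^m)$ lies in $(f)$. By Lemma~\ref{lem:nilkoszul}, a power of $x$ is such an element.

By Proposition~\ref{prop:structure}, the image of $\cR^\pm$ spans $\cR_k^\pm$ over $\GW^\pm(k)$. Since $\cR^\pm$ is Noetherian, the kernel of $\res$ on $\cR^\pm_k$ is generated by finitely many homogeneous elements. Their squares lie in $IO_G$, so a power of this kernel lies in $IN_G\cdot\cR_k^\pm$. Hence a power of $IO_G$ lies in $IN_G\cdot\cR_k^+$, which is itself contained in $IO_G$.
\end{proof}

\begin{lemma}\label{lem:separate}
For every non-trivial $G$-torsor over $\R$, the twist of some symmetric $P_\lambda$ has a signature different from that of $P_\lambda$.
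\end{lemma}
\begin{proof}
Let $c$ be complex conjugation on $G(\C)$, and let $K$ be a $c$-stable compact real form. If $g$ is a cocycle for the torsor, the involution $gc$ has a fixed point in $G(\C)/K$ by Cartan's theorem. So we may assume $g\in K$.

The involutions $gc$ and $c$ are not conjugate in the compact group $K\rtimes\langle c\rangle$, since the torsor is non-trivial. Hence some character separates them. Its values on involutions are real, so adding its complex conjugate gives an orthogonal real representation $M$ with $\tr(gc|M)\ne\tr(c|M)$.

The space $M\otimes\C$ is an algebraic representation of $G_\C$ with an invariant symmetric form. The product of $c$ with conjugation on $\C$ descends it to $G_\R$. The real points are $M^{c=1}\oplus\sqrt{-1}\,M^{c=-1}$, of signature $\tr(c|M)$. In the same way, the twist by $g$ has signature $\tr(gc|M)$. The symmetric $P_\lambda$ span $\W^+(\Rep_\R G)$ by \eqref{eq:wittfield}, so one of them also separates the two torsors.
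\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $G\subset\GL_n$ over $\Q$. Every $G$-torsor over a real closed field $\Omega$ is a fibre of $\GL_n\to\GL_n/G$ over an $\Omega$-point. By Tarski's theorem, the existence of a non-trivial torsor does not depend on $\Omega$. Neither does the existence of a torsor that changes the signature of a given $P_\lambda$.

If (iii) holds, every real point of $BG$ over $k$ is a trivial torsor. So $IO_G\subset IS_G(\Spec k)$, and (i) follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:topologies}. Clearly (i) implies (ii).

If (iii) fails, Lemma~\ref{lem:separate} gives a class $x=P_\lambda-\res P_\lambda\in IO_G$ with non-zero signature at a torsor over a real closure of $k$. As in the proof of Theorem~\ref{thm:A}, this signature extends to a ring map $\GW^{[0]}_0(BG)\to\Z$. So $1-cx$ is not invertible in $\GW_0^{[0]}(BG)$ for some $c\in\Z$. It is invertible in the $IO_G$-adic completion, so (ii) fails.
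\end{proof}

\subsection{Limits of the results}

The following adaptation of a counterexample of Krishna \cite{Kr} shows that Theorem~\ref{thm:B} fails for disconnected groups.

\begin{example}\label{ex:mu3}
Let $G=\mu_3$ over $\C$, with a faithful character $\chi$. The fibre of the split restriction $\GW_G(\Spec\C,\cO)\to\GW(\C)$ is $\K(\C)$, via $y\mapsto\hyp((\chi-1)y)$. The ideal $IO_G=IN_G$ is generated by $\hyp(\chi-1)$. This class acts on the homotopy groups of the fibre by $-3$, since $(\chi+\chi^2-2)(\chi-1)=-3(\chi-1)$.

The group $\K_2(\C)$ is divisible, so the ordinary completion in degree $2$ is $\GW_2(\C)$. By Theorem~\ref{thm:A}, $\GW_2(B\mu_3)$ has an additional summand $\Z_3$, the Tate module of $\K_1(\C)=\C^\times$.
\end{example}

For connected groups that are not split we prove only the derived statement, and we do not know whether Theorem~\ref{thm:B} extends to them. For singular $X$, our results concern coherent complexes; for perfect complexes, completion theorems can already fail in K-theory \cite{EKS}. When $2$ is not invertible, they concern homotopy symmetric forms, the homotopy invariant theory of \cite{CHN}. Finally, the affine quadrics proposed in \cite[\S3.4]{HRZ} for $\mathbb G_m$ with its inversion are not of the kind allowed in Definition~\ref{def:borel}, and we make no claim about them.

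\begin{thebibliography}{MMW}
\small
\bibitem[AB]{AB} D. Arinkin, R. Bezrukavnikov, \emph{Perverse coherent sheaves}, arXiv:0902.0349.
\bibitem[AS]{AS} M. Atiyah, G. Segal, \emph{Equivariant K-theory and completion}, J. Differential Geom. 3 (1969).
\bibitem[Ba]{Ba} C. Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. 151 (2015).
\bibitem[BS]{BS} D. Bergh, O. Schnürer, \emph{Conservative descent for semi-orthogonal decompositions}, arXiv:1712.06845.
\bibitem[C+II]{II} B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, \emph{Hermitian K-theory for stable $\infty$-categories II}, arXiv:2009.07224.
\bibitem[C+III]{III} B. Calmès et al., \emph{Hermitian K-theory for stable $\infty$-categories III}, arXiv:2009.07225.
\bibitem[C+IV]{IV} B. Calmès et al., \emph{Hermitian K-theory for stable $\infty$-categories IV}, arXiv:2611.13248.
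\bibitem[CH]{CH} B. Calmès, J. Hornbostel, \emph{Witt motives, transfers and reductive groups}, preprint.
\bibitem[CHN]{CHN} B. Calmès, Y. Harpaz, D. Nardin, \emph{A motivic spectrum representing hermitian K-theory}, arXiv:2402.15136.
\bibitem[CJ]{CJ} G. Carlsson, R. Joshua, \emph{Atiyah-Segal derived completions for equivariant algebraic G-theory and K-theory}, arXiv:1906.06827.
\bibitem[EKS]{EKS} E. Elmanto, D. Kubrak, V. Sosnilo, \emph{On filtered algebraic K-theory of stacks I}, arXiv:2503.09928.
\bibitem[GM]{GM} J. Greenlees, J. P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra 149 (1992).
\bibitem[HRZ]{HRZ} J. Hornbostel, H. Rohrbach, M. Zibrowius, \emph{Atiyah-Segal completion for the Hermitian K-theory of symplectic groups}, arXiv:2310.10824.
\bibitem[KN]{KN} A. Knizel, A. Neshitov, \emph{Algebraic analogue of the Atiyah completion theorem}, Homology Homotopy Appl. 16 (2014).
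\bibitem[Kr]{Kr} A. Krishna, \emph{The completion problem for equivariant K-theory}, J. Reine Angew. Math. 740 (2018).
\bibitem[KrN]{KrN} A. Krishna, R. Nath, \emph{Thomason's completion for K-theory and cyclic homology of quotient stacks}, arXiv:2502.09462.
\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem[MH]{MH} J. Milnor, D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.
\bibitem[Mi]{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).
\bibitem[MMW]{MMW} L. Mantovani, Á. Matszangosz, M. Wendt, \emph{Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces}, arXiv:2602.20367.
\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IHÉS 90 (1999).
\bibitem[PW]{PW} I. Panin, C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, St. Petersburg Math. J. 33 (2022).
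\bibitem[QSS]{QSS} H.-G. Quebbemann, W. Scharlau, M. Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).
\bibitem[Ro]{Ro} H. Rohrbach, \emph{On Atiyah-Segal completion for $T$-equivariant Hermitian K-theory}, arXiv:2203.15518.
\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes de Grothendieck des schémas en groupes réductifs déployés}, Publ. Math. IHÉS 34 (1968).
\bibitem[St]{St} \emph{The Stacks Project}.
\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem[TV]{TV} G. Tabuada, M. Van den Bergh, \emph{Motivic Atiyah-Segal completion theorem}, arXiv:2009.08448.
\end{thebibliography}

\end{document}
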